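\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\depth}{depth}
\newcommand{\evb}{\overline{\ev}}
\newcommand{\zb}{\overline{\zeta}}

\title[Thresholds for MZV's of bounded depth]{The thresholds for linear independence of multiple zeta values of bounded depth in positive characteristic}
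\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Im, Kim and Ngo Dac showed that Thakur's multiple zeta values (MZV's) first become linearly dependent over $\Fq$ in weight $2q+1$. Hu, Huang, Lai and Li then computed the dimension of their span in every weight.

We determine the threshold in every depth. In depth at most two there is no $\Fq$-linear relation in any weight. In depth at most three the first relation has weight $3q-1$; it is unique and has five terms. In depth at most $r$, with $r\ge4$, relations exist exactly in the weights $w\geq 2q+1$. We also find all relations of depth three and weight less than $q^2$, and we prove that such relations exist in every weight $w\ge q^{100}$. Finally, linear independence fails in depth three for every curve with a rational point at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

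\subsection{Euler's multiple zeta values}

The real numbers
\[ \zeta(s_1,\dots,s_r)=\sum_{k_1>\dots>k_r>0}k_1^{-s_1}\cdots k_r^{-s_r}\qquad(s_1\ge2) \]
come with a weight $s_1+\dots+s_r$ and a depth $r$. The weight is expected to be a grading. The depth is only a filtration, as Euler's identity $\zeta(2,1)=\zeta(3)$ shows. Finding the relations of bounded depth is therefore a finer problem than finding those of given weight. In depth two it involves cusp forms \cite{GKZ06}, and in general it is the subject of the Broadhurst--Kreimer conjecture \cite{BK97}.

\subsection{Multiple zeta values in positive characteristic}

Put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq(\!(1/\theta)\!)$, and let $A_+$ be the set of monic elements of $A$. To a tuple $\fs=(s_1,\dots,s_r)$ of positive integers, of weight $w(\fs)=\sum s_i$ and depth $r$, Thakur \cite{Tha04} attached the MZV
\begin{equation}\label{eq:def}
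\zeta_A(\fs)=\sum_{\substack{a_1,\dots,a_r\in A_+\\ \deg a_1>\dots>\deg a_r}}a_1^{-s_1}\cdots a_r^{-s_r}\in K_\infty .
\end{equation}
Relations between different weights split into homogeneous ones \cite{Cha14}. A basis of the $K$-span $\cZ_w$ of the MZV's of weight $w$ is known by \cite{ND21,CCM23,IKLNDP24}.

\subsection{Linear independence over $\Fq$}

Thakur \cite{Tha09} conjectured that the MZV's satisfy no linear relation over $\Fq$. This was disproved by Im, Kim and Ngo Dac.

\begin{theorem}[{\cite[Theorems A and B]{IKND26}}]\label{thm:IKND}
The MZV's of weight $w\le 2q$ are linearly independent over $\Fq$. Those of weight $2q+1$ satisfy exactly one $\Fq$-linear relation, up to a scalar.
\end{theorem}

For $q>2$ this relation has depth four. Hu, Huang, Lai and Li \cite{HHLL26} went on to compute the dimension of the $\Fq$-span in every weight. They gave a basis and generators for the relations, both in terms of Carlitz multiple polylogarithms (CMPL's). A second proof is due to Hu \cite{Hu26}.

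These results leave open in which depths Thakur's conjecture fails. The passage from CMPL's to MZV's does not preserve the depth, and the terms of large depth may cancel in a combination of generators. Let $\cR^r_w$ denote the space of $\Fq$-linear relations among the MZV's of weight $w$ and depth at most $r$. We ask when $\cR^r_w$ is zero.

\subsection{Main results and ingredients of the proofs}

Our main theorem gives the threshold for every $r$ and every $q$.

\begin{theoremx}\label{thm:A}
\leavevmode
\begin{enumerate}[\normalfont(1)]
\item The MZV's of depth at most $2$ are linearly independent over $\Fq$ in every weight.
\item The MZV's of depth at most $3$ are linearly independent over $\Fq$ in every weight $w<3q-1$. In weight $3q-1$ they satisfy exactly one relation up to a scalar, namely
\begin{multline}\label{eq:five}
\zeta_A(q,1,2q-2)+\zeta_A(1,2q-2,q)\\
=\zeta_A(2q-1,1,q-1)+\zeta_A(1,q-1,2q-1)+\zeta_A(2q,q-1).
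\end{multline}
\item For $r\ge4$, the MZV's of weight $w$ and depth at most $r$ are linearly independent over $\Fq$ if and only if $w\le 2q$.
\end{enumerate}
\end{theoremx}

The critical depth is thus three. There, unlike in higher depth, independence can return after the threshold.

\begin{theoremx}\label{thm:B}
Let $w<q^2$. If $w=2iq+J(q-1)$ with integers $i\ge1$ and $J\ge0$, then $\dim\cR^3_w=J$, and an explicit basis is given by \eqref{eq:basis}. Otherwise $\cR^3_w=0$.
\end{theoremx}

It returns only finitely many times.

\begin{theoremx}\label{thm:C}
We have $\cR^3_w\neq0$ for every $w\ge q^{100}$. Moreover, for every $r\ge3$,
\[ \liminf_{w\to\infty}\ \dim\cR^r_w\Big/\binom{w-1}{r-1}\ \ge\ \frac1{(q-1)(q^2-1)} . \]
\end{theoremx}

The failure in depth three is not special to $\Fq[\theta]$. Let $B$ be the ring of functions on a smooth projective geometrically connected curve over $\Fq$ that are regular outside a rational point $\infty$. Fix a uniformizer at $\infty$, and call an element of $B$ monic if its leading coefficient is $1$. Then \eqref{eq:def} defines values $\zeta_B(\fs)$, as in \cite{Tha10}.

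\begin{theoremx}\label{thm:D}
For every such $B$ and for $w$ divisible by $q-1$, the $\Fq$-linear relations among the $\zeta_B(\fs)$ of weight $w$ and depth at most $3$ form a space of dimension at least
\[ \frac{w^2}{2(q^2-1)(q^3-1)}-O_B(w\log w)\qquad(w\to\infty). \]
\end{theoremx}

Theorems \ref{thm:A}--\ref{thm:C} decide whether $\cR^r_w=0$ for all pairs $(w,r)$ outside the finite range $r=3$, $q^2\le w<q^{100}$. We do not settle that range, and the exponent $100$ is not optimized. We also do not know whether the constant in Theorem \ref{thm:C} is sharp for $r=3$, or whether Theorem \ref{thm:A}(1) holds for every $B$.

Independence in depth two is proved by averaging over translations by $\Fq$, after which a single term of the series dominates. In depth three we cut a relation into two pieces by deconcatenation modulo $\zeta_A(q-1)$, and we identify the pieces by solving a difference equation. The explicit relations arise by eliminating $\theta^q-\theta$ between two uses of Thakur's fundamental relation. This idea is taken from \cite{IKND26,HHLL26}; the new point is to carry it out within depth three.

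Theorems \ref{thm:C} and \ref{thm:D} are proved by counting. For most $s$, the $d$-th power sum of exponent $-s$ is an explicit factor times a rational function of a high power of $\theta^{q^d}$. This leaves too little room for triple products of power sums to be independent.

\subsection*{Plan of the paper}

Section \ref{sec:universal} sets up universal MZV's and recalls the relations over $K$. Section \ref{sec:double} studies double zeta values modulo $\zeta_A(q-1)$. Theorem \ref{thm:B} is proved in Section \ref{sec:B} and is used in Section \ref{sec:A} to prove Theorem \ref{thm:A}. Sections \ref{sec:C} and \ref{sec:D} contain the proofs of Theorems \ref{thm:C} and \ref{thm:D}.

\section{Universal MZV's and carry relations}\label{sec:universal}

An integer is called \emph{even} if it is divisible by $q-1$, and \emph{odd} otherwise. We put
\[ [j]=\theta^{q^j}-\theta,\qquad D_i=\prod_{j=1}^i[j]^{q^{i-j}},\qquad \ell_d=\prod_{j=1}^d(\theta-\theta^{q^j}),\qquad u=1/\ell_1 . \]
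We write $S_d(\fs)$, $S_{<d}(\fs)$ and $S_{\le d}(\fs)$ for the parts of \eqref{eq:def} in which $\deg a_1$ is $=d$, $<d$ and $\le d$ respectively.

\subsection{Universal MZV's}

We need to distinguish a combination of tuples from its value. Let $x_0,x_1,\dots$ be indeterminates. The series
\[ L(\fs)=\sum_{d_1>\dots>d_r\ge0}x_{d_1}^{s_1}\cdots x_{d_r}^{s_r} \]
form a basis of the graded $\Fq$-algebra $\cH=\bigoplus\cH_w$ of quasi-symmetric functions. A homogeneous series lies in $\cH$ if and only if it is unchanged when any one variable is set to zero and the later ones are renumbered.

Define $\Fq$-linear polynomials $e_d(z)=\sum_i\alpha_{d,i}z^{q^i}$ and Goss polynomials $G_d(s)$ by
\begin{equation}\label{eq:goss}
e_0=z,\qquad e_{d+1}=e_d-x_d^{q-1}e_d^q,\qquad \sum_{s\ge1}G_d(s)z^{s-1}=\frac{x_d}{1-x_de_d(z)} .
\end{equation}
Then $\alpha_{d,0}=1$ and $\alpha_{d,1}=-M_d$, where $M_d=\sum_{k<d}x_k^{q-1}$. The element $G_d(s)$ is a polynomial in $x_d$ and the $\alpha_{d,i}$ whose coefficients do not depend on $d$. It is homogeneous of degree $s$ in $x_0,\dots,x_d$, monic of degree $s$ in $x_d$, and divisible by $x_d$. Put
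\[ Z(\fs)=\sum_{d_1>\dots>d_r\ge0}G_{d_1}(s_1)\cdots G_{d_r}(s_r). \]
A subscript such as $<d$ or $\ge d$ on $L$ or $Z$ restricts all the indices $d_i$. We also write $G_d(\fs)=G_d(s_1)Z_{<d}(s_2,\dots,s_r)$. An element of $\cH$ \emph{has depth at most $r$} if it is a combination of $Z(\fs)$ with $\depth(\fs)\le r$.

The next lemma collects universal forms of known facts. Compare \cite[Theorem C]{IKND26} for (1), and \cite{Tha10,Che15} for (3) and (4).

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}[\normalfont(1)]
\item The $Z(\fs)$ with $w(\fs)=w$ form a basis of $\cH_w$.
\item We have $z/e_d(z)=1+\sum_{b>0\text{ even}}Z_{<d}(b)z^b$.
\item The difference $G_d(a)G_d(b)-G_d(a+b)$ is an $\Fq$-linear combination, independent of $d$, of the $G_d(a+b-j,j)$ with $j$ even.
\item For nonempty $\fs$ and $\ft$, the elements $\sum_dG_d(\fs)Z_{<d}(\ft)$, $\sum_dG_d(\fs)G_d(\ft)$ and $Z(\fs)Z(\ft)$ have depth at most $\depth(\fs)+\depth(\ft)$.
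\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x_k=0$, then $G_k(s)=0$ and $e_{k+1}=e_k$. Hence $Z(\fs)\in\cH$. The properties of $G_d(s)$ listed above show that $Z(\fs)-L(\fs)$ involves only $L(\ft)$ with $\ft$ lexicographically smaller than $\fs$.

(2) We have $1/e_{d+1}-1/e_d=\sum_{n>0\text{ even}}x_d^ne_d^{n-1}$. The polynomial $e_d^{n-1}$ involves only powers $z^{s-1}$ with $s\equiv n \pmod{q-1}$. So this sum equals $\sum_{b\text{ even}}G_d(b)z^{b-1}$, and we conclude by induction on $d$.

(3) Let $F(z)$ be the series in \eqref{eq:goss}. Since $1/F(z')-1/F(z)=e_d(z-z')$, we have
\[ F(z)F(z')=\frac{F(z)-F(z')}{z-z'}\cdot\frac{z-z'}{e_d(z-z')}. \]
Apply (2) and compare the coefficients of $z^{a-1}z'^{\,b-1}$.

(4) We use induction on $r=\depth(\fs)+\depth(\ft)$. By (3), the first two elements are combinations of sums $\sum_dG_d(s)\prod_kZ_{<d}(\ft_k)$ with $\sum_k\depth(\ft_k)\le r-1$. The induction hypothesis applies to these products. The third element equals $\sum_d\bigl(G_d(\fs)Z_{<d}(\ft)+G_d(\ft)Z_{<d}(\fs)+G_d(\fs)G_d(\ft)\bigr)$.
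\end{proof}

\subsection{Specialization}\label{sec:spec}

Let $v_0,v_1,\dots$ be $\Fq$-linearly independent elements of a field, and let $V_d$ be the span of $v_0,\dots,v_{d-1}$. Put $e_{V_d}(z)=z\prod_{0\ne v\in V_d}(1-z/v)$. The substitution $x_d\mapsto1/e_{V_d}(v_d)$ sends $e_d$ to $e_{V_d}$. Since $1/e_{V_d}(v_d-z)=\sum_{v\in v_d+V_d}1/(v-z)$, it sends $G_d(s)$ to $\sum_{v\in v_d+V_d}v^{-s}$.

Take $v_d=\theta^d$. By Carlitz's formulas \cite{Car35}, \cite[\S3.1]{Gos96}, we then have $x_d\mapsto1/\ell_d$ and $\alpha_{d,i}\mapsto\ell_d/(D_i\ell_{d-i}^{q^i})$ for $i\le d$. We obtain a $K$-algebra homomorphism
\[ \ev\colon K\otimes\cH\to K_\infty,\qquad Z(\fs)\mapsto\zeta_A(\fs), \]
which sends $L(\fs)$ to the corresponding CMPL. By Lemma \ref{lem:formal}(1), $\cR^r_w$ is the space of elements of $\cH_w$ of depth at most $r$ that are killed by $\ev$.

Consider the sequences $x=(1/\ell_d)_d$, $Y=(\theta^{q^d})_d$ and $M=(S_{<d}(q-1))_d$, and let $\tau$ be the shift $d\mapsto d+1$. For all $d\ge0$, the specialization of $\alpha_{d,i}$ is the $d$-th term of
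\begin{equation}\label{eq:alpha}
x^{q^i-1}D_i^{-1}\prod_{j=1}^i(\theta^{q^i}-Y^{q^j}).
\end{equation}
We have $\tau Y=Y^q$ and
\begin{equation}\label{eq:tau}
\tau x=\frac{x}{\theta-Y^q},\quad M=u(\theta-Y)^qx^{q-1},\quad \tau M=M+x^{q-1},\quad \tau(xM)=ux^q .
\end{equation}
The last identity is Thakur's fundamental relation \cite{Tha09}.

On the ring of sequences modulo those that are eventually zero, $\tau$ is an automorphism. This ring contains the field $\cK=K(Y)$. By \eqref{eq:goss}, \eqref{eq:alpha} and Lemma \ref{lem:formal}(2), the sequence $(S_d(s))_d$ lies in $x^s\cK$, and so does $(S_{<d}(s))_d$ if $s$ is even.

\subsection{Carry relations and deconcatenation}

For possibly empty tuples $\fh$ and $\ft$, put
\begin{equation}\label{eq:carry}
C(\fh,\ft)=\sum_dL_{>d}(\fh)\,x_d^q\,L_{\le d}(\ft)-\ell_1\sum_dL_{\ge d}(\fh)\,x_dM_d\,L_{<d}(\ft).
\end{equation}
After specialization, the $d$-th term of the first sum cancels the $(d+1)$-st term of the second, by \eqref{eq:tau}. As $M_0=0$, we get $\ev C(\fh,\ft)=0$. These are the carry relations of \cite[Proposition 4.3]{IKND26}. They reduce every CMPL to the basis of \cite{CCM23,IKLNDP24}, which gives the following theorem.

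\begin{theorem}[{\cite{IKND26}; see \cite[\S2.2]{Lai26}}]\label{thm:kernel}
The kernel of $\ev$ on $K\otimes\cH_w$ is spanned by the $C(\fh,\ft)$ with $w(\fh)+w(\ft)+q=w$.
\end{theorem}

Put $\overline\cZ_m=\cZ_m/\zeta_A(q-1)\cZ_{m-q+1}$, where $\cZ_0=K$ and $\cZ_m=0$ for $m<0$. We write $\zb(\fs)$ and $\evb$ for images in these quotients. For even $b$ we have $\zeta_A(b)\in K\zeta_A(q-1)^{b/(q-1)}$ by \cite{Car35}, so $\zb(b)=0$.

For CMPL's, the computation behind the next proposition appears in \cite[\S2.3]{Lai26}. See also \cite{Tsu26} and the references there.

\begin{proposition}\label{prop:cut}
For $n,m\ge1$ there is a $K$-linear map $\Delta_{n,m}\colon\cZ_{n+m}\to\cZ_n\otimes_K\overline\cZ_m$ with the following property. It sends $\zeta_A(\fs)$ to $\zeta_A(\fs')\otimes\zb(\fs'')$ if $\fs=(\fs',\fs'')$ with $w(\fs')=n$, and to $0$ if $\fs$ has no such decomposition.
\end{proposition}

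\begin{proof}
Let $\Delta\colon\cH\to\cH\otimes\cH$ be the usual coproduct. It is computed by choosing $k$ larger than the weight, and assigning $x_k,x_{k+1},\dots$ to the left factor and $x_0,\dots,x_{k-1}$ to the right factor. Let $I\subset\cH$ be the ideal generated by the $Z(b)$ with $b$ even. We work modulo $\cH\otimes I$, with scalars extended to $K$.

By Lemma \ref{lem:formal}(2) we have $e_k(z)\equiv z$. So for $d\ge k$ the polynomials $e_d$, $M_d$ and $G_d(s)$ are congruent to those formed from the left variables alone. Separating the indices $<k$ from the others gives
\begin{align*}
\Delta Z(\fs)&\equiv\sum_{\fs=(\fs',\fs'')}Z(\fs')\otimes Z(\fs''),\\
\Delta C(\fh,\ft)&\equiv\sum_{\fh=(\fh',\fh'')}L(\fh')\otimes C(\fh'',\ft)+\sum_{\ft=(\ft',\ft'')}C(\fh,\ft')\otimes L(\ft'').
\end{align*}
Since $\evb(I)=0$, Theorem \ref{thm:kernel} shows that $(\ev\otimes\evb)\Delta$ factors through $\cZ_{n+m}$. Take its component of bidegree $(n,m)$.
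\end{proof}

\section{Double zeta values modulo $\zeta_A(q-1)$}\label{sec:double}

\subsection{A difference equation}

Fix $n\ge1$. By \eqref{eq:tau}, the sequences $x^{n-k(q-1)}M^k$ are linearly independent over $K$. Let $\cP_n$ be the $\Fq$-span of those with $0\le k<n/(q-1)$. We regard $f\in K\cP_n$ as a polynomial in $x$ and $M$, and put
\[ \langle f\rangle=\sum_df(x_d,M_d)\in K\otimes\cH_n . \]
For $i,j\ge0$ with $iq+j(q-1)=n$, define
\[ \delta_{i,j}=(\tau-1)(x^iM^{i+j})=u^ix^{iq}(M+x^{q-1})^j-x^iM^{i+j}\in K\cP_n . \]
By telescoping, $\ev\langle\delta_{i,j}\rangle$ is $0$ if $i\ge1$, and is $\zeta_A(q-1)^j$ if $i=0$. We now prove a converse. Difference equations like the one in its proof also occur in \cite{Cha16,CPY19,ND21}.

\begin{proposition}\label{prop:telescope}
If $f\in K\cP_n$ and $\evb\langle f\rangle=0$, then $f$ is a $K$-linear combination of the $\delta_{i,j}$.
\end{proposition}

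\begin{proof}
Let $\sigma$ be the sequence whose $d$-th term is the sum of the terms of $f$ of index $<d$. Put $g=x^{-n}\sigma$ and $\pi=\theta-Y^q$. By \eqref{eq:tau},
\begin{equation}\label{eq:diff}
\pi^{-n}\tau g-g=x^{-n}f=F(Y^q),
\end{equation}
where $F$ is a polynomial over $K$ of degree less than $n/(q-1)$.

\smallskip\noindent\textbf{Step 1: $g\in\cK$.}
Let $\Lambda(\fs)$ be the sequence $d\mapsto\ell_d^{w(\fs)}L_{<d}(\fs)$, specialized at $x_k=1/\ell_k$. Let $\cM_m$ be the $\cK$-span of the $\Lambda(\fs)$ with $w(\fs)\le m$, so that $\cM_0=\cK$. For nonempty $\fs$ we have
\[ \tau\Lambda(\fs)=\pi^{w(\fs)}\bigl(\Lambda(\fs)+\Lambda(s_2,\dots,s_r)\bigr). \]
Hence $\tau\cM_m\subset\cM_m$.

By Theorem \ref{thm:kernel}, $\langle f\rangle$ is a $K$-linear combination of elements $C(\fh,\ft)$ and $L(q-1)L(\ft)$. Substitute $x_k=1/\ell_k$ for $k<d$ and $x_k=0$ for $k\ge d$, and let $d$ vary. Then $\langle f\rangle$ becomes $\sigma$ and $L(q-1)$ becomes $M$. In \eqref{eq:carry} only the term of index $d-1$ of the first sum is left. It vanishes if $\fh\ne\emptyset$, and equals $\ell_1x_dM_dL_{<d}(\ft)$ if $\fh=\emptyset$. Since $M\in x^{q-1}\cK$, we get $g\in\cM_{n-1}$.

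Let $m\ge0$ be minimal with $g\in\cM_m$, and suppose that $m\ge1$. Choose a $\cK$-basis of $\cM_m/\cM_{m-1}$ among the $\Lambda(\fs)$ of weight $m$, and let $\gamma$ be a nonzero coordinate of $g$. By \eqref{eq:diff},
\[ \gamma(Y^q)=(\theta-Y^q)^{n-m}\gamma(Y). \]
For $k\in\mathbb Z$, let $o_k$ be the order of $\gamma$ at $\theta^{q^k}\in\overline K$. Then $qo_{k+1}=o_k$ for $k\ne-1$. Almost all $o_k$ vanish, so all of them do. But $qo_0=o_{-1}+q(n-m)$ and $m<n$, a contradiction.

\smallskip\noindent\textbf{Step 2: the shape of $g$.}
Write $g=(\theta-Y)^nQ(Y)$ with $Q\in\cK$. Then \eqref{eq:diff} reads
\[ Q(Y^q)-(\theta-Y)^nQ(Y)=F(Y^q). \]
If $Q$ had finite poles, of maximal order $o$, then $Q(Y^q)$ would have a pole of order $qo$ that nothing could cancel. So $Q$ is a polynomial. Comparing degrees gives $\deg Q\le n/(q-1)$.

Thus $g=Q(Y^q)-F(Y^q)$ lies in $K[Y^q]$, has degree at most $nq/(q-1)$, and vanishes to order at least $n$ at $\theta$. It is therefore a combination of the $(\theta-Y)^{qk}$ with $n/q\le k\le n/(q-1)$. Put $i=n-k(q-1)$ and $j=qk-n$. Then $\sigma$ is a combination of the $x^iM^{i+j}$ with $i,j\ge0$, and $f=(\tau-1)\sigma$.
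\end{proof}

\subsection{Weights below $q^2$}

Since $e_d\equiv z-M_dz^q\pmod{z^{q^2}}$, formula \eqref{eq:goss} and Lemma \ref{lem:formal}(2) give
\begin{align}
G_d(s)&=\sum_{0\le l<s/q}(-1)^l\binom{s-1-l(q-1)}{l}x_d^{s-l(q-1)}M_d^l&&(s\le q^2),\label{eq:G}\\
Z_{<d}(k(q-1))&=M_d^k&&(1\le k\le q).\label{eq:M}
\end{align}
For $n<q^2$, let $\cV_n$ be the $\Fq$-span of $Z(n)$ and the $Z(n-b,b)$ with $b$ even. By \eqref{eq:G} and \eqref{eq:M}, these generators have the form $\langle f\rangle$ with $f\in\cP_n$, and the polynomials $f$ have distinct degrees in $x$. Counting them gives
\begin{equation}\label{eq:V}
\cV_n=\{\langle f\rangle: f\in\cP_n\}\qquad(n<q^2).
\end{equation}

\begin{definition}
An integer $n$ is \emph{special of index $i$} if $n=iq+j(q-1)$ with $i\ge1$, $j\ge0$ and $i+j\le q$.
\end{definition}

If $n<q^2$, the condition $i+j\le q$ is automatic. In that case the index is unique, because $1\le i\le q-1$ and $i\equiv n\pmod{q-1}$.

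The next lemma describes double zeta values that are zeta-like in the sense of \cite{LRT14}. For $j=0$ it goes back to \cite{Tha09}.

\begin{lemma}\label{lem:special}
If $n=iq+j(q-1)$ is special of index $i$, then
\[ G_d(n)=x_d^{iq}M_{d+1}^j,\qquad G_d(i,n-i)=x_d^iM_d^{i+j}. \]
Consequently $S_{d+1}(i,n-i)=u^iS_d(n)$ and $\zeta_A(i,n-i)=u^i\zeta_A(n)$.
\end{lemma}

\begin{proof}
In \eqref{eq:G} with $s=n$, the index $l$ runs from $0$ to $i+j-1$, and $j\le i+j-1<q$. For $l<q$, the class of $\binom Xl$ in $\Fq$ depends only on $X$ modulo $q$. So the coefficient in \eqref{eq:G} is $(-1)^l\binom{l-j-1}{l}=\binom jl$, which proves the first formula. The second follows from \eqref{eq:G} and \eqref{eq:M}. The rest follows from $\tau(xM)=ux^q$.
\end{proof}

\begin{lemma}\label{lem:zetalike}
Let $n<q^2$.
\begin{enumerate}[\normalfont(1)]
\item If $n$ is odd, then $\zb(n)\ne0$.
\item Let $T\in\cV_n$. Suppose that $\ev T\in K\zeta_A(n)$, or that $n<q^2-1$ and $\evb\,T\in K\zb(n)$. If $n$ is not special, then $T\in\Fq Z(n)$. If $n$ is special of index $i$, then there are $c,c'\in\Fq$ with
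\[ T=cZ(i,n-i)+c'Z(n),\qquad \ev T=(cu^i+c')\zeta_A(n). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\zb(n)=0$. By \eqref{eq:V} and Proposition \ref{prop:telescope}, $Z(n)$ is a combination of the $\langle\delta_{i,j}\rangle$, and $i\ge1$ because $n$ is odd. Then $\zeta_A(n)=0$, whereas $|\zeta_A(n)|=1$.

(2) Let $\kappa\in K$ be the given ratio. In the same way, $T-\kappa Z(n)$ is a combination of the $\langle\delta_{i,j}\rangle$. If $i\ge1$, then $n$ is special and $\langle\delta_{i,j}\rangle=u^iZ(n)-Z(i,n-i)$. If $n<q^2-1$, then $\langle\delta_{0,j}\rangle=Z(n)$ by \eqref{eq:M}. If $n=q^2-1$, applying $\ev$ shows that $\delta_{0,j}$ does not occur. The coefficients of $T$ lie in $\Fq$, so the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Construction of the relations}

Let $n=iq+j(q-1)$ and $m=iq+j'(q-1)$ be special of the same index $i$. Define
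\begin{equation}\label{eq:E}
E(n,m)=\sum_dG_d(i,n-i)Z_{<d}(m)-\sum_dG_d(n)Z_{\le d}(i,m-i).
\end{equation}
By Lemma \ref{lem:formal}(4), this element has depth at most $3$.

\begin{proposition}\label{prop:E}
We have $\ev E(n,m)=u^{-i}\ev\langle x^{2i}M^{2i+j+j'}\rangle$.

If $w=n+m<q^2$, this value equals $u^i\zeta_A(w)$. In that case $(i,n-i,m)$ is the only triple with odd last entry in the expansion of $E(n,m)$ in the basis $Z(\fs)$, and its coefficient is $1$.
\end{proposition}

\begin{proof}
Put $a_d=S_d(i,n-i)$ and $b_d=S_{\le d}(i,m-i)$, with $b_{-1}=0$. By Lemma \ref{lem:special}, $S_d(n)=u^{-i}a_{d+1}$ and $S_{<d}(m)=u^{-i}b_d$. Hence
\[ \ev E(n,m)=u^{-i}\sum_d(a_d-a_{d+1})b_d=u^{-i}\sum_da_d(b_d-b_{d-1}), \]
which is the first formula.

If $w<q^2$, then $w$ is special of index $2i$, so the value is $u^{-i}\zeta_A(2i,w-2i)=u^i\zeta_A(w)$. Moreover $2i\le q-1$, so $m$ is odd, while $n-i$ and $m-i$ are even.

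The first sum in \eqref{eq:E} is obtained by prefixing $i$ to each tuple in the expansion of $Z(n-i)Z(m)$. By Lemma \ref{lem:formal}(3), the only pair with odd last entry in that expansion is $(n-i,m)$, with coefficient $1$. By \eqref{eq:V}, the second sum lies in $Z(n,i,m-i)+\cV_w$.
\end{proof}

Let $w=2iq+J(q-1)<q^2$ with $i\ge1$ and $J\ge0$. The integers $i$ and $J$ are determined by $w$. For $0\le j\le J$, put
\[ E_j=E\bigl(iq+j(q-1),\ iq+(J-j)(q-1)\bigr). \]
By Proposition \ref{prop:E}, the $E_j$ are linearly independent and have the same value. Therefore
\begin{equation}\label{eq:basis}
E_1-E_0,\ \dots,\ E_J-E_0
\end{equation}
are linearly independent elements of $\cR^3_w$.

\subsection{There are no other relations}

Let $w<q^2$, and let $\rho=\sum c_\fs Z(\fs)\in\cH_w$ have depth at most $3$. For $n+m=w$ with $n,m\ge1$, put
\[ H_n=\sum_{a+b=n}c_{a,b,m}Z(a,b),\qquad T_m=c_{n,m}Z(m)+\sum_{a+b=m}c_{n,a,b}Z(a,b). \]
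If $\ev\rho\in K\zeta_A(w)$, then Proposition \ref{prop:cut} gives
\begin{equation}\label{eq:cut}
\zeta_A(n)\otimes\evb\,T_m+\ev H_n\otimes\zb(m)=0 .
\end{equation}
From now on, assume that $\rho\in\cR^3_w$.

\medskip\noindent\textbf{Step 1: triples with odd last entry.}
Suppose that $m$ is odd and $H_n\neq0$. By \eqref{eq:cut} and Lemma \ref{lem:zetalike}(1), there is $\kappa\in K$ with
\begin{equation}\label{eq:kappa}
\ev H_n=\kappa\,\zeta_A(n),\qquad \evb\,T_m=-\kappa\,\zb(m).
\end{equation}
Applying $\Delta_{a,b}$ to the first equality shows that $c_{a,b,m}=0$ for odd $b$. So $H_n\in\cV_n$. By Lemma \ref{lem:zetalike}(2), $n$ is special of some index $i$, and
\[ H_n=cZ(i,n-i),\qquad\kappa=cu^i,\qquad c\in\Fq^\times . \]

This applies to every odd $m$ with $H_{w-m}\ne0$. Hence every triple in $\rho$ with odd last entry has first entry less than $q$. As $n\ge q$, it follows that $T_m\in\cV_m$.

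Now apply Lemma \ref{lem:zetalike} to the second equality in \eqref{eq:kappa}. Since $\kappa\notin\Fq$, the integer $m$ is special of some index $i'$, and $cu^i\in\Fq+\Fq u^{i'}$. So $i'=i$. Thus $w$ has the form $2iq+J(q-1)$, and $E(n,m)$ is one of the $E_j$.

By Proposition \ref{prop:E}, we can therefore choose $\gamma_j\in\Fq$ such that
\[ \rho'=\rho-\sum_j\gamma_jE_j \]
contains no triple with odd last entry. With $\gamma=\sum_j\gamma_j$ we have $\ev\rho'=-\gamma u^i\zeta_A(w)$. If $w$ does not have the form $2iq+J(q-1)$, then $\rho'=\rho$, and the terms involving $\gamma$ are to be omitted below.

\medskip\noindent\textbf{Step 2: the remaining triples.}
Let $H_n$ and $T_m$ now refer to $\rho'$. For each $m$ we have $H_n=0$ or $\zb(m)=0$. So \eqref{eq:cut} gives $\evb\,T_m=0$, where $T_m\in\cV_m$ and $m<q^2-1$.

By Lemma \ref{lem:zetalike}, $T_m=0$ for odd $m$, and $T_m\in\Fq Z(m)$ for even $m$ that are not special. The only even special integer below $q^2-1$ is $q^2-q$, of index $q-1$. Hence, with $a=w-q^2+q$,
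\[ \rho'\in\cV_w+\Fq\,Z\bigl(a,q-1,(q-1)^2\bigr), \]
the last summand being present only if $a\ge1$.

In that case $w=aq+(q-a)(q-1)$ is special of index $a$. Put
\[ E^*=\sum_dG_d(a)Z_{\le d}\bigl(q-1,(q-1)^2\bigr). \]
By \eqref{eq:V}, $E^*\in Z(a,q-1,(q-1)^2)+\cV_w$. By Lemma \ref{lem:special},
\[ \ev E^*=u^{q-1}\zeta_A(a,q^2-q)=u^{a+q-1}\zeta_A(w). \]
So there is $\gamma^*\in\Fq$, to be omitted if $a\le0$, such that
\[ \rho''=\rho'-\gamma^*E^*\in\cV_w,\qquad \ev\rho''=-(\gamma u^i+\gamma^*u^{a+q-1})\zeta_A(w). \]

\medskip\noindent\textbf{Step 3: conclusion.}
If $\gamma$ or $\gamma^*$ is present, then $w$ is special. Its index $k$ equals $2i$ if $\gamma$ is present, and equals $a$ if $\gamma^*$ is present. By Lemma \ref{lem:zetalike}(2),
\[ \gamma u^{k/2}+\gamma^*u^{k+q-1}\in\Fq+\Fq u^k . \]
The exponents $0$, $k/2$, $k$ and $k+q-1$ are distinct, so $\gamma=\gamma^*=0$.

In all cases $\ev\rho''=0$, and Lemma \ref{lem:zetalike}(2) gives $\rho''=0$. Hence $\rho=\sum\gamma_jE_j$ with $\sum\gamma_j=0$. This proves Theorem \ref{thm:B}.\qed

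\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Depth two}

Suppose that $c\,\zeta_A(w)+\sum_{s=1}^{w-1}c_s\zeta_A(s,w-s)=0$ with coefficients in $\Fq$. We have $|\zeta_A(w)|=1$ and $|\zeta_A(s,w-s)|<1$, so $c=0$.

Assume that $F(z)=\sum c_sz^{-s}$ is nonzero. By \S\ref{sec:spec} with $(v_0,v_1)=(1,z)$, the sum $\sum_{\mu\in\Fq}(z+\mu)^{-s}$ is a polynomial in $1/(z-z^q)$ over $\Fq$, of degree $s$ and without constant term. Hence
\[ \sum_{\mu\in\Fq}F(z+\mu)=P\Bigl(\frac1{z-z^q}\Bigr) \]
for a nonzero polynomial $P$ over $\Fq$, which vanishes at $0$ to some order $\nu\ge1$. For $|z|>1$ this sum has absolute value exactly $|z|^{-q\nu}$.

The relation reads
\[ \sum_{b\in A_+}b^{-w}\sum_{\substack{a\in A_+\\ \deg a>\deg b}}F(a/b)=0 . \]
Group the inner sum into the classes $a+\Fq b$. The contribution of one class has absolute value $|b|^{-w}|a/b|^{-q\nu}$. This is largest for $b=1$ and the class $\theta+\Fq$, and strictly smaller in every other case. So the sum is nonzero, a contradiction. This proves (1).

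\subsection{Depth three}

For every $q$, the integers $q$ and $2q-1$ are special of index $1$. By Proposition \ref{prop:E}, the element $\rho=E(2q-1,q)-E(q,2q-1)$ lies in $\cR^3_{3q-1}$. By Lemma \ref{lem:special},
\begin{multline*}
\rho=\sum_dx_d\bigl(M_d^2Z_{<d}(q)-M_dZ_{<d}(2q-1)\bigr)\\
+Z(q,1,2q-2)-Z(2q-1,1,q-1)-\sum_dx_d^{q+1}M_d(M_{d+1}-M_d).
\end{multline*}
The last sum is $\sum_dx_d^{2q}M_d=Z(2q,q-1)$. For the first sum, \eqref{eq:M} and Lemma \ref{lem:special} give
\begin{align*}
M_d^2Z_{<d}(q)&=Z_{<d}(2q-2,q)+\sum_{k<d}x_k^qM_{k+1}^2,\\
M_dZ_{<d}(2q-1)&=Z_{<d}(q-1,2q-1)+\sum_{k<d}x_k^qM_{k+1}^2 .
\end{align*}
So the first sum equals $Z(1,2q-2,q)-Z(1,q-1,2q-1)$, and $\rho$ is the relation \eqref{eq:five}. Its five tuples are distinct, so $\rho\ne0$.

If $q\ge3$, then $3q-1<q^2$. Theorem \ref{thm:B} then gives $\cR^3_w=0$ for $w<3q-1$ and $\dim\cR^3_{3q-1}=1$. If $q=2$, then $3q-1=2q+1$, and both statements follow from Theorem \ref{thm:IKND}. This proves (2).

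\subsection{Depth at least four}

By Theorem \ref{thm:IKND}, it suffices to show that $\cR^4_{2q+s}\ne0$ for every $s\ge1$. Consider
\[ \rho=Z(q)\sum_dG_d(s)Z_{\le d}(1,q-1)-Z(1,q-1)Z(s,q). \]
It has depth at most $4$ by Lemma \ref{lem:formal}(4). By Lemma \ref{lem:special}, both terms have the value $u\,\zeta_A(q)\zeta_A(s,q)$, so $\ev\rho=0$. Setting $x_d=0$ for $d\ge2$ turns $\rho$ into $G_1(s)x_1^{q+1}x_0^{q-1}$, which is nonzero. This proves (3).\qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{A linearly independent family}

Call a triple $(a,b,c)$ of weight $w$ \emph{admissible} if $b$ and $c$ are even and $qb<c$. The number of admissible triples is
\begin{equation}\label{eq:count}
\frac{w^2}{2(q-1)(q^2-1)}+O(w).
\end{equation}
Put $X(a,b,c)=\sum_dG_d(a)Z_{<d}(b)Z_{<d}(c)$. This element has depth at most $3$.

\begin{lemma}\label{lem:indep}
The elements $X(a,b,c)$ with $(a,b,c)$ admissible are linearly independent in $\cH_w$.
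\end{lemma}

\begin{proof}
The element $X(a,b,c)$ is obtained by prefixing $a$ to each tuple in $Z(b)Z(c)$. So it suffices to show, for fixed $m$, that the products $Z(b)Z(m-b)$ with $0<b<m/(q+1)$ are independent.

Set $x_0=1$, and $x_d=0$ for $d\ge2$. Then $Z(s)$ becomes $1+G_1(s)$, and $e_1=z-z^q$. By \eqref{eq:goss}, $G_1(s)$ is a polynomial in $x_1$ of degree $s$ and order at least $s/q$. Since $(m-b)/q>m/(q+1)$, the product becomes $1+G_1(b)$ modulo terms of degree greater than $m/(q+1)$. These polynomials have distinct degrees $b<m/(q+1)$.
\end{proof}

\subsection{Power sums of typical exponent}

Let $\sigma_q(n)$ be the sum of the digits of $n$ in base $q$. Fix integers $h,h'\ge1$ with $h(q-1)\le q^{h'}$. Call $a\ge1$ \emph{good} if
\[ \sigma_q(a-1)\ge(h+h')(q-1). \]

For $n\in\mathbb Z$ put $\cF_n=\tau^h(x^n\cK)$. These are $K$-vector spaces with $\cF_n\cF_{n'}\subset\cF_{n+n'}$. By \eqref{eq:tau},
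\begin{equation}\label{eq:F}
\cF_n=x^n\Phi^{-n}K(Y^{q^h}),\qquad\Phi=\prod_{j=1}^h(\theta-Y^{q^j}).
\end{equation}
The $q$-th power of an element of $x^n\cK$ lies in $x^{nq}K(Y^q)=\tau(x^{nq}\cK)$. Iterating, we get
\begin{equation}\label{eq:frob}
(\tau^{h-k}f)^{q^k}\in\cF_{nq^k}\qquad\text{for all }f\in x^n\cK\text{ and }k\ge0 .
\end{equation}

The next proof uses interpolation at the points $\theta^{q^j}$. Related interpolation formulas for twisted power sums are used in \cite{Per14,PP15}.

\begin{proposition}\label{prop:good}
If $a$ is good, then $(S_d(a))_d\in\cF_a$. If $a$ is good and even, then also $(S_{<d}(a))_d\in\cF_a$.
\end{proposition}

\begin{proof}
Let $\Omega_d$ be the set of monic polynomials of degree $d$ in the first case, and the set of nonzero polynomials of degree $<d$ in the second. Up to sign, the sequence in question is $\sum_{v\in\Omega_d}v^{-a}$.

Put $a'=\lceil a/q^h\rceil$ and $m=\sigma_q(q^ha'-a)\le h(q-1)$. Then $a=q^ha'-\sum_{i=1}^mq^{k_i}$ with $0\le k_i<h$. Since $\sigma_q(a-1)=\sigma_q(a'-1)+h(q-1)-m$, the hypothesis says that
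\begin{equation}\label{eq:good}
\sigma_q(a'-1)\ge m+h'(q-1).
\end{equation}

Let $v\in A$ have degree at most $d$, and let $0\le k<h$. We have $v^{q^k}=v(\theta^{q^k})$. Lagrange interpolation at $\theta^{q^h},\dots,\theta^{q^{h+d}}$ gives
\[ v^{q^k}=\sum_{j=0}^d\gamma_{k,j}(d)\,v^{q^{h+j}},\qquad
\gamma_{k,j}(d)=\frac{(\ell_{d+h-k}/\ell_{h-k-1})^{q^k}}{(\theta^{q^k}-\theta^{q^{h+j}})\,D_j^{q^h}\,\ell_{d-j}^{q^{h+j}}}. \]
By \eqref{eq:frob}, the sequence $\gamma_{k,j}$ lies in $\cF_{q^{h+j}-q^k}$. Multiplying out, we obtain
\begin{equation}\label{eq:expand}
\sum_{v\in\Omega_d}v^{-a}=\sum_{0\le j_1,\dots,j_m\le d}\ \prod_{i=1}^m\gamma_{k_i,j_i}(d)\,\Bigl(\sum_{v\in\Omega_d}v^{\nu}\Bigr)^{q^h},\qquad\nu=\sum_{i=1}^mq^{j_i}-a' .
\end{equation}

Suppose that $\nu>0$. Then $\nu+a'\le mq^d\le q^{d+h'}$. By subadditivity of $\sigma_q$ and \eqref{eq:good},
\begin{align*}
\sigma_q(\nu)+1=\sigma_q(\nu+q^{d+h'})&\le m+\sigma_q(q^{d+h'}-a')\\
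&=m+(d+h')(q-1)-\sigma_q(a'-1)\le d(q-1).
\end{align*}
So $v^\nu$ is a polynomial of degree less than $d(q-1)$ in the $d$ free coefficients of $v$. Its sum over $\Fq^d$ is therefore zero; this is Carlitz's classical vanishing criterion.

Only the terms with $\nu\le0$ remain in \eqref{eq:expand}. For large $d$ they are indexed by a fixed finite set. For each of them, the sequence $\sum_{v\in\Omega_d}v^\nu$ lies in $x^{-\nu}\cK$ by \S\ref{sec:spec}. Its $q^h$-th power lies in $\cF_{-\nu q^h}$ by \eqref{eq:frob}. Hence every remaining term lies in $\cF_a$.
\end{proof}

\subsection{A dimension bound}

Put $\Gamma_w=\prod_{j\ge1}[j]^{\lfloor2w/q^j\rfloor}$. If $\sum_{i\ge1}m_i(q^i-1)\le w$ with all $m_i\ge0$, then $\sum m_iq^i\le2w$. Therefore
\begin{equation}\label{eq:Gamma}
\prod_iD_i^{m_i}\ \text{ divides }\ \Gamma_w,\qquad\text{and}\qquad\deg\Gamma_w\le2w\log_q(2w).
\end{equation}

\begin{lemma}\label{lem:bound}
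Consider the sequences $\bigl(S_d(a)S_{<d}(b)S_{<d}(c)\bigr)_{d\ge0}$, where $(a,b,c)$ is admissible of weight $w$ and $a,b,c$ are good. Their $\Fq$-span has dimension at most
\[ \bigl(2wq^{-h}+1\bigr)\bigl(2w\log_q(2w)+1\bigr). \]
\end{lemma}

\begin{proof}
Every element of the span is an $\Fq$-polynomial in $x$ and the sequences \eqref{eq:alpha}. It is homogeneous of weight $w$ when these have weights $1$ and $q^i-1$. The product in \eqref{eq:alpha} has degree $iq^i=\deg D_i$ in $\theta$, and degree at most $2(q^i-1)$ in $Y$. By \eqref{eq:Gamma}, the element thus equals $x^w\Gamma_w^{-1}F(\theta,Y)$ for all $d\ge0$, where
\[ F\in\Fq[\theta,Y],\qquad\deg_YF\le2w,\qquad\deg_\theta F\le2w\log_q(2w). \]

By Proposition \ref{prop:good} and \eqref{eq:F}, we have $F\in\Phi^{-w}K(Y^{q^h})$. So for $F\ne0$ the class of $\deg_YF$ modulo $q^h$ is fixed. Order the monomials first by their degree in $Y$ and then by their degree in $\theta$. The dimension is at most the number of possible leading monomials, which gives the bound.
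\end{proof}

\subsection{End of the proof}

Let $w\ge q^{100}$, and define $N\ge96$ by $q^{N+4}\le w<q^{N+5}$. Take $h=\lfloor N/4\rfloor$ and $h'=\lceil\log_2h\rceil+1$. Then $h(q-1)\le q^{h'}$ and $h+h'\le N/4+\log_2N\le N/3$.

Call a residue class modulo $q^N$ \emph{bad} if the $N$ digits of its least nonnegative representative have sum less than $N(q-1)/3$. If the class of $a-1$ is not bad, then $a$ is good. The same holds with $\lfloor(a-1)/q\rfloor$ in place of $a-1$. By Hoeffding's inequality \cite{Hoe63}, the proportion of bad classes is at most $\varepsilon=e^{-N/18}<1/10$.

\medskip\noindent\textbf{Existence of a relation.}
For $0\le k,k'<q^N$, choose even integers $b_k$ and $c_{k'}$ with
\[ qk<b_k\le qk+q,\qquad q^{N+2}+qk'<c_{k'}\le q^{N+2}+qk'+q, \]
and put $a=w-b_k-c_{k'}$. This gives $q^{2N}$ distinct admissible triples. As $k$ and $k'$ vary, the integer $\lfloor(a-1)/q\rfloor+k+k'$ takes at most three values. So at least $(1-5\varepsilon)q^{2N}>q^{2N}/2$ of these triples have three good entries.

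The bound of Lemma \ref{lem:bound} is at most $(N+6)q^{2N+13-h}$. This is less than $q^{2N}/2$, since $2(N+6)\le8h+18<2^{h-13}$ for $h\ge24$. Hence the sequences in Lemma \ref{lem:bound} are linearly dependent. Summing over $d$ and using Lemma \ref{lem:indep}, we obtain a nonzero element of $\cR^3_w$.

\medskip\noindent\textbf{The number of relations.}
At most $2\varepsilon w$ integers in $[1,w]$ are not good. So at most $6\varepsilon w^2=o(w^2)$ admissible triples have an entry that is not good. The bound of Lemma \ref{lem:bound} is $O(w^{7/4}\log w)$. By \eqref{eq:count} and Lemma \ref{lem:indep}, we obtain
\[ \Bigl(\frac1{(q-1)(q^2-1)}+o(1)\Bigr)\binom{w-1}2 \]
independent elements $\sum c_\fs Z(\fs)$ of $\cR^3_w$. Each of them satisfies $\sum c_\fs S_d(\fs)=0$ for every $d$.

Such an element remains a relation when a tuple $\fh$ is prefixed to every $\fs$. Distinct prefixes of depth $r-3$ produce disjoint sets of tuples. Summing over these prefixes, with $w(\fh)\le w-3$, and using
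\[ \sum_\fh\binom{w-w(\fh)-1}{2}=\binom{w-1}{r-1}, \]
we get the bound for every $r\ge3$.\qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Choose monic elements $v_0=1,v_1,\dots$ of $B$, one in each degree that occurs, in increasing order of degree. Since $\infty$ is rational, the monic elements of degree $\deg v_d$ form the set $v_d+V_d$. So \S\ref{sec:spec} gives a ring homomorphism $\ev_B$ on $\cH$ with $\ev_BZ(\fs)=\zeta_B(\fs)$.

Let $w$ be even and put $Z(0)=1$. Let $\mathcal T_w\subset\cH_w$ be spanned by the products $Z(b_1)Z(b_2)Z(b_3)$, where the $b_i\ge0$ are even with sum $w$. Its elements have depth at most $3$. Theorem \ref{thm:D} therefore follows from the next two lemmas.

\begin{lemma}
We have $\dim\mathcal T_w\ge\dfrac{w^2}{2(q^2-1)(q^3-1)}-O(w)$.
\end{lemma}

\begin{proof}
Set $x_d=0$ for $d\ge3$, and write $f(z)=e_3(z)/z=1+\sum_{j=1}^3\alpha_jz^{q^j-1}$. The $\alpha_j$ are algebraically independent. Indeed, by \S\ref{sec:spec}, every $\Fq$-linear polynomial over $\overline{\mathbb F}_q$ of degree $q^3$ with linear term $z$ is a specialization of $e_3$.

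Let $\mathcal T\subset R=\Fq[\alpha_1,\alpha_2,\alpha_3]$ be the span of the coefficients of
\[ \Pi=\frac1{f(z_1)f(z_2)f(z_3)} . \]
By Lemma \ref{lem:formal}(2), the part of $\mathcal T$ of weight $w$ is the image of $\mathcal T_w$.

The coefficients of $f(z_i)\Pi$ also lie in $\mathcal T$. Hence
\[ \sum_{j=1}^3z_i^{q^j-1}\,\alpha_j\Pi=0\qquad(i=1,2,3) \]
in $(R/\mathcal T)[\![z_1,z_2,z_3]\!]$. This is a torsion-free module over $\Fq[z_1,z_2,z_3]$, and $\det(z_i^{q^j-1})\ne0$. So each $\alpha_j\Pi$ vanishes in it, which means that $\alpha_j\mathcal T\subset\mathcal T$. As $1\in\mathcal T$, we get $\mathcal T=R$. The stated bound is the number of monomials of weight $w$ in variables of weights $q-1$, $q^2-1$ and $q^3-1$.
\end{proof}

\begin{lemma}
We have $\dim\ev_B(\mathcal T_w)=O_B(w\log w)$.
\end{lemma}

\begin{proof}
Let $e_B=\lim e_{V_d}$ be the exponential of the lattice $B$. Every Drinfeld $B$-module of rank one attached to a lattice is isomorphic to one defined over a finite extension $H$ of the fraction field of $B$ \cite[Chapter 7]{Gos96}. So there is $\xi\ne0$ such that $\xi e_B(z/\xi)=\sum\beta_iz^{q^i}$ is the exponential of a Drinfeld module $\phi$ over $H$.

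Fix a nonconstant $t\in B$, and write $\phi_t(z)=tz+\sum_{j\ge1}g_jz^{q^j}$. After rescaling $\xi$, we may assume that the $g_j$ are integral over $\Fq[t]$. The functional equation of the exponential reads
\[ (t^{q^i}-t)\beta_i=\sum_{1\le j\le i}g_j\beta_{i-j}^{q^j},\qquad\beta_0=1 . \]
By induction, $D_i(t)\beta_i$ is integral over $\Fq[t]$. Choose $C\ge1$ such that $|g_j|\le C^{q^j-1}$ for all $j$ at every pole of $t$ in $H$. By induction again, $|\beta_i|\le C^{q^i-1}$ at these places.

By Lemma \ref{lem:formal}(2), every element of $\xi^{-w}\ev_B(\mathcal T_w)$ is an $\Fq$-linear combination of monomials $\prod\beta_i^{m_i}$ with $\sum m_i(q^i-1)=w$. By \eqref{eq:Gamma}, multiplication by $\Gamma_w(t)$ embeds this space into the Riemann--Roch space of an effective divisor on $H$ of degree $O_B(w\log w)$. The lemma follows.
\end{proof}

\end{document}
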